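\documentclass[11pt]{article}
\usepackage[a4paper,margin=2.75cm]{geometry}
\usepackage{amssymb,amsmath,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem*{thmA}{Theorem A}
\newtheorem*{thmB}{Theorem B}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\cA}{\mathcal A}
\newcommand{\fA}{\mathfrak A}
\newcommand{\cX}{\mathcal X}
\newcommand{\cE}{\mathcal E}
\newcommand{\cL}{\mathcal L}
\newcommand{\br}[1]{\langle #1\rangle}
\newcommand{\ls}{\lesssim}
\newcommand{\la}{\lessapprox}
\DeclareMathOperator{\ai}{Ai}
\DeclareMathOperator{\bi}{Bi}

\title{\bf Optimal asymptotics and characterization of the spectral data of perturbed Stark operators in the half-line}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
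\maketitle

\begin{abstract}
Let $H_q\varphi=-\varphi''+x\varphi+q\varphi$, $\varphi(0)=0$, where $q$, or both $q$ and $q'$, belong to $L^2_\R(\R_+,(1+x)^rdx)$. Toloza and Uribe obtained first-order asymptotic formulas for the eigenvalues and norming constants in the second case, for $r>1$. We find the exact order of the error terms in both cases and for every $r>0$. We also prove a converse, valid for $1<r<2$ and, in the first case, for $0<r<2$. The formulas become exact once $q$ is replaced by another function of the same class, this replacement is a real analytic isomorphism, and it gives necessary and sufficient conditions on the spectral data. For $r\ge2$ no asymptotic condition can characterize the data.
\end{abstract}

\noindent{\small\textbf{2010 MSC:} 34A55, 34E10, 34L20, 81Q10}

\section{Introduction}

We study the operator
\[
H_q=-\frac{d^2}{dx^2}+x+q(x)
\]
in $L^2(\R_+)$, with the Dirichlet condition at the origin. The perturbation belongs to one of the real Hilbert spaces
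\[
\cA_r=L^2_\R(\R_+,(1+x)^rdx),\qquad
\fA_r=\{q\in\cA_r\cap \mathrm{AC}_{\rm loc}[0,\infty):q'\in\cA_r\},\qquad r>0 .
\]
The spectrum consists of simple eigenvalues $\lambda_1(q)<\lambda_2(q)<\cdots$. Let $s(q,z,x)$ solve
\begin{equation}\label{ode}
-y''+(x+q)y=zy
\end{equation}
with $s=0$ and $s'=1$ at $x=0$. The norming constants are $\kappa_n(q)=-\log\|s(q,\lambda_n(q),\cdot)\|_2^2$. By the Borg--Marchenko theorem \cite{GS}, the two sequences determine $q$. One has $\lambda_n(0)=-a_n$ and $\kappa_n(0)=0$, where $a_n$ is the $n$-th zero of $\ai$.

Define the error terms $R_n^\lambda$ and $R_n^\kappa$ by
\begin{align*}
\lambda_n(q)&=-a_n+\pi(-a_n)^{-1/2}\int_0^\infty\ai^2(x+a_n)q(x)\,dx+R_n^\lambda(q),\\
\kappa_n(q)&=-2\pi(-a_n)^{-1/2}\int_0^\infty\ai(x+a_n)\ai'(x+a_n)q(x)\,dx+R_n^\kappa(q).
\end{align*}
For $r>1$, Toloza and Uribe \cite{TU2} proved that $\lambda_n$ and $\kappa_n$ are real analytic on $\cA_r$. They also proved that $R_n^\lambda=O(n^{-1}\log n)$ and $R_n^\kappa=O(n^{-1}\log^{3/2}n)$ on bounded subsets of $\fA_r$, without the logarithms if $r\ge2$. Our first result (Proposition~\ref{analytic} and Theorem~\ref{optimal}) gives the true size of these terms.

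\begin{thmA}
For every $r>0$, the maps $\lambda_n,\kappa_n:\cA_r\to\R$ are real analytic. Let $\cX$, $\rho_n^\lambda$ and $\rho_n^\kappa$ be given by a row of the table
\[
\renewcommand{\arraystretch}{1.25}
\begin{array}{c|c|c|c}
\cX& r&\rho_n^\lambda&\rho_n^\kappa\\ \hline
\fA_r& r\ge3/2& n^{-4/3}& n^{-1}\\
\fA_r& 1<r<3/2& n^{-(1+2r)/3}& n^{-1}\\
\fA_r& 0<r\le1& n^{-(1+2r)/3}& n^{-(1+2r)/3}\log n\\ \hline
\cA_r& r>1& n^{-1}& n^{-2/3}\\
\cA_r& r=1& n^{-1}\log n& n^{-2/3}\log n\\
\cA_r& 0<r<1& n^{-(1+2r)/3}\log n& n^{-2r/3}\log^{1/2}n
\end{array}
\]
Then $R_n^\lambda=O(\rho_n^\lambda)$ and $R_n^\kappa=O(\rho_n^\kappa)$ uniformly on bounded subsets of $\cX$. No entry can be replaced by a sequence of smaller order, even if the constant is allowed to depend on $q$.
\end{thmA}

Our second result (Theorem~\ref{char}) says which sequences actually occur. It involves the functions
\[
e_n(x)=s^2(0,-a_n,x)=\frac{\ai^2(x+a_n)}{\ai'(a_n)^2},\qquad
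d_n(x)=\partial_z s^2(0,z,x)\big|_{z=-a_n}.
\]
Since $\pi\ai'(a_n)^2=(-a_n)^{1/2}(1+O(n^{-2}))$, the first-order terms above are $\int e_nq$ and $-\int e_n'q$, up to a factor $1+O(n^{-2})$.

\begin{thmB}
Let $\cX=\cA_r$ with $0<r<2$, or $\cX=\fA_r$ with $1<r<2$.
\begin{enumerate}
\item[(i)] For each $q\in\cX$ there is a unique $v=\Psi(q)\in\cX$ such that, for all $n$,
\[
\lambda_n(q)=-a_n+\int_0^\infty e_nv\,dx,\qquad \kappa_n(q)=-\int_0^\infty e_n'v\,dx .
\]
The map $\Psi$ is a real analytic isomorphism from $\cX$ onto the open convex set of those $v\in\cX$ for which $-a_n+\int e_nv$ is strictly increasing in $n$.
\item[(ii)] Two real sequences $\{\lambda_n\}$, $\{\kappa_n\}$ are the spectral data of some $q\in\cX$ if and only if $\lambda_1<\lambda_2<\cdots$ and the series
\[
-2\sum_{n=1}^\infty\bigl[(\lambda_n+a_n)d_n'+\kappa_ne_n'\bigr]
\]
converges in $L^2(\R_+)$ to an element of $\cX$. Its sum is then $\Psi(q)$.
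\end{enumerate}
\end{thmB}

In particular, $\Psi$ maps each isospectral set onto a translate of the closed subspace $\{v:\int e_nv=0\text{ for all }n\}$. For these classes this solves the isospectral problem mentioned in \cite{TU2}. When $r\ge2$, moving a single eigenvalue can take $q$ out of $\cA_r$ (Remark~\ref{rtwo}), so no condition on the tails of the sequences can characterize the data. We do not obtain a characterization in that range, nor for $\fA_r$ with $r\le1$.

The proof of Theorem~B follows the plan of P\"oschel and Trubowitz \cite{PT}, as adapted to the harmonic oscillator by Chelkak, Kargaev and Korotyaev \cite{CKK,CK}. One shows that the spectral map is a compact perturbation of its linearization, and then corrects finitely many data explicitly. Here compactness comes from estimates in a discrete version of the algebra $\dot H^{1/2}\cap L^\infty$. Iterated integrals are handled by the bisection argument of Christ and Kiselev \cite{ChK}.

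Earlier work on $H_q$ includes \cite{LK,MK}, which treat the direct problem and the reconstruction of $q$ by transformation operators when $x^4q\in L^1$, and \cite{TU1}, which gives the leading asymptotics for $q\in L^1$. The analogue of \cite{TU2} for mixed boundary conditions, again in $\fA_r$ with $r>1$, is proved in \cite{TU3}.

Section~\ref{sec:pre} fixes notation and proves analyticity. In Section~\ref{sec:exp} the spectral data are expanded in powers of $q$, and Section~\ref{sec:err} completes the proof of Theorem~A. Section~\ref{sec:lin} treats the linearized problem, and Section~\ref{sec:aux} contains the estimates that give compactness. Theorem~B is proved in Section~\ref{sec:char}.

\section{Preliminaries}\label{sec:pre}

We write $u'=\partial_xu$, $\dot u=\partial_zu$, $\br x=1+|x|$, $(u,v)=\int_0^\infty uv\,dx$ and $W(u,v)=uv'-u'v$. The complexification of $\cX$ is $\cX^\C$. Constants implied by $\ls$ and $\asymp$ do not depend on $n$, which is assumed large in all estimates. We set
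\[
\mu_n=-a_n,\qquad k=\mu_n^{1/2}\asymp n^{1/3},\qquad \varrho=\min\{r,1\}.
\]
With $q_*=e^{-|\cdot|}*|q|$, one has the elementary bounds
\begin{equation}\label{star}
\|q_*\|_{\cA_r}+\sup_{x\ge0}\br x^{r/2}q_*\ls\|q\|_{\cA_r},\qquad
\sup_{x\ge0}\br x^{r/2}|q|\ls\|q\|_{\fA_r}.
\end{equation}

Let $A(z,x)=\sqrt\pi\ai(x-z)$ and $B(z,x)=\sqrt\pi\bi(x-z)$, so that $W(A,B)=1$. We use two consequences of the expansions in \cite[\S\S9.7, 9.8]{NIST}. First, if $z$ lies in a fixed compact set or if $|z-\mu_n|\le2/k$, then
\begin{equation}\label{airy}
|\partial_x^jA|\ls\br{x-z}^{j/2-1/4}g,\qquad
|\partial_x^jB|\ls\br{x-z}^{j/2-1/4}g^{-1},
\end{equation}
where $g(x)=\exp\bigl(-\frac23(x-\operatorname{Re}z)_+^{3/2}\bigr)$ is nonincreasing. Second, for real $z$ and $t=z-x$,
\begin{equation}\label{phase}
A=p(t)^{-1/2}\sin\phi(t),\qquad B=p(t)^{-1/2}\cos\phi(t),\qquad p=\phi'>0,\qquad \phi(\mu_n)=n\pi.
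\end{equation}
Primes on $p$ and $\phi$ refer to $t$. As $t\to\infty$ one has $p(t)=t^{1/2}(1+O(t^{-3}))$, and this may be differentiated any number of times. Put
\[
p_n=p(\mu_n)=k(1+O(k^{-6})),\qquad \tau_n=\frac{p'(\mu_n)}{2p_n^2}=O(k^{-3}).
\]
Then $e_n=A^2(\mu_n,\cdot)/p_n$ and $\mu_{n+1}-\mu_n\asymp1/k$.

Define
\[
\beta_n=\frac1k\Bigl(\int_0^{\mu_n}\br x^{-r}dx\Bigr)^{1/2},\qquad \alpha_n=\beta_n+k^{-r}\log^{1/2}k .
\]
The table in Theorem~A then reads
\begin{equation}\label{rates}
\begin{aligned}
&k\rho_n^\lambda\asymp\alpha_n^2,&&\rho_n^\kappa\asymp\alpha_n\beta_n&&\text{for }\cA_r,\\
&k\rho_n^\lambda\asymp k^{-3}+k^{-2r},&&\rho_n^\kappa\asymp k^{-1}\alpha_n^2&&\text{for }\fA_r.
\end{aligned}
\end{equation}

\begin{lemma}\label{omega}
Let $\omega_n(q)=\int_0^\infty|q|\br{x-\mu_n}^{-1/2}dx$. Then $\omega_n(q)\ls\alpha_n\|q\|_{\cA_r}$ and, for $z=\mu_n$, $k^{-1}(|q|,g)\ls\beta_n\|q\|_{\cA_r}$.
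\end{lemma}
\begin{proof}
The integral of $\br{x-\mu_n}^{-1}\br x^{-r}$ is $O(\beta_n^2)$ over $x<\mu_n/2$ and $O(k^{-2r}\log k)$ over $x>\mu_n/2$. The integral of $g^2\br x^{-r}$ is $O(k^2\beta_n^2)$. Now apply the Cauchy--Schwarz inequality.
\end{proof}

\begin{proposition}\label{analytic}
For every $r>0$ and every $n$, the maps $\lambda_n$ and $\kappa_n$ are real analytic on $\cA_r$.
\end{proposition}
\begin{proof}
We argue as in \cite{TU1,TU2}. Since $\|qf\|_2\le\|q\|_2\|f\|_\infty$, the perturbation is infinitesimally $H_0$-bounded. So $H_q$ has compact resolvent and $\lambda_n$ is continuous in $q$. Iterate the equation
\[
\psi(x)=A(x)-\int_x^\infty[B(x)A(y)-A(x)B(y)]q(y)\psi(y)\,dy .
\]
For $z$ in a compact set, \eqref{airy} bounds the $j$-th term by
$C^{j+1}\br x^{-1/4}g\,(\int_x^\infty|q|\br y^{-1/2}dy)^j/j!$, and its derivative by $\br x^{1/2}$ times the same quantity. The integral is $O(\|q\|_{\cA_r})$ because $r>0$. We obtain a solution $\psi$ of \eqref{ode} with $\psi\sim A$ and $\psi'\sim A'$ as $x\to\infty$, such that $\psi(0)$ and $\psi'(0)$ are entire in $(q,z)\in\cA_r^\C\times\C$. At an eigenvalue $\|\psi\|_2^2=-\psi'(0)\dot\psi(0)$, so $\dot\psi(0)\ne0$ and $e^{\kappa_n}=-\psi'(0)/\dot\psi(0)$. The implicit function theorem finishes the proof.
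\end{proof}

The Weyl function $m(z)=\psi'(0)/\psi(0)$ has principal part $e^{\kappa_n}/(\lambda_n-z)$ at $\lambda_n$. If $\eta_n$ is the normalized eigenfunction, the usual variational formulas are
\begin{equation}\label{var}
d_q\lambda_n[v]=(v,\eta_n^2),\qquad d_qm(z)[v]=-(v,\psi^2)/\psi(0)^2 .
\end{equation}

\section{Expansion of the spectral data}\label{sec:exp}

Write $z=\mu_n+\zeta/p_n$, $D=\partial_\zeta=p_n^{-1}\partial_z$ and $\zeta_n(q)=p_n(\lambda_n(q)-\mu_n)$. Define
\begin{equation}\label{um}
u_1=\int_x^\infty qA^2dy,\qquad
u_m=\int_x^\infty q\Bigl(-2ABu_{m-1}+B^2\sum_{i+j=m-1}u_iu_j\Bigr)dy\quad(m\ge2).
\end{equation}
We denote by $D^jU_m$ the value of $D^ju_m$ at $x=0$, $z=\mu_n$.

\begin{lemma}\label{series}
There is $\epsilon>0$ such that, for large $n$, $\zeta_n$ and $\kappa_n$ extend analytically to $\{q\in\cA_r^\C:\omega_n(q)<\epsilon\}$. Their homogeneous Taylor terms at $q=0$ obey
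\begin{equation}\label{taylor}
|\zeta_n^{(m)}(q)|,\ |\kappa_n^{(m)}(q)|\le(\omega_n(q)/\epsilon)^m .
\end{equation}
Moreover, $\zeta_n^{(1)}=U_1=p_n(q,e_n)$, $\kappa_n^{(1)}=DU_1=-(q,e_n')$, and
\begin{equation}\label{second}
\begin{aligned}
\zeta_n^{(2)}&=U_2+U_1DU_1-\tau_nU_1^2,\\
\kappa_n^{(2)}&=DU_2+U_1D^2U_1+\tfrac12(DU_1)^2-2\tau_nU_1DU_1 .
\end{aligned}
\end{equation}
\end{lemma}
\begin{proof}
Let $|\zeta|\le1$. By \eqref{airy} and induction, $|u_m|\le c_m\omega_n(q)^mg^2$, where $c(w)=\sum c_mw^m$ solves $c=Cw(1+c)^2$. So, for small $\epsilon$, $u=\sum u_m$ is analytic in $(q,\zeta)$, satisfies $|u|\ls\omega_n(q)g^2$, and solves $u'=-q(A-uB)^2$. Put $a=\exp\int_x^\infty qB(A-uB)$ and $y=a(A-uB)$. Differentiation shows that $y'=a(A'-uB')$ and that $y$ solves \eqref{ode}. Clearly $y\in L^2$.

At $x=0$, the functions $(-1)^np_n^{1/2}A$ and $(-1)^np_n^{1/2}B$ solve $D^2f+zp_n^{-2}f=0$. By \eqref{phase}, their Cauchy data at $\zeta=0$ are $(0,1)$ and $(1,-\tau_n)$. Hence
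\[
T(\zeta):=(A/B)(z,0)=\zeta+\tau_n\zeta^2+\cdots
\]
tends to $\tan\zeta$ uniformly on $|\zeta|\le1$ as $n\to\infty$. Put $U(\zeta)=u(z,0)$. By Rouch\'e's theorem, for small $\epsilon$ the equation $T=U$ has exactly one root in $|\zeta|<1/2$. This root is analytic in $q$, and $|DU/DT|<1/2$ there.

For real $q$, the roots belonging to $\theta q$, $0\le\theta\le1$, give a continuous branch of eigenvalues starting at $\mu_n$. Since the eigenvalues are simple and continuous, this branch is $\lambda_n(\theta q)$. At the root, $y'(0)=-a/B$ and $\dot y(0)=aB(\dot T-\dot U)$, while $\dot T=B^{-2}$. Therefore
\begin{equation}\label{TU}
T(\zeta_n)=U(\zeta_n),\qquad \kappa_n=-\log\Bigl(1-\frac{DU(\zeta_n)}{DT(\zeta_n)}\Bigr).
\end{equation}
In particular $|\zeta_n|,|\kappa_n|\le1$, and Cauchy's inequality gives \eqref{taylor}. The remaining formulas come from expanding \eqref{TU}.
\end{proof}

\begin{lemma}\label{rellich}
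For $q\in\fA_r$,
\begin{equation}\label{rel}
e^{\kappa_n(q)}=1+p_n^{-1}d_q\zeta_n[q'].
\end{equation}
Consequently $|\kappa_n^{(m)}(q)|\le k^{-1}(C\alpha_n\|q\|_{\fA_r})^m$ on $\fA_r^\C$.
\end{lemma}
\begin{proof}
Integrating $(\eta_n'^2-(x+q-\lambda_n)\eta_n^2)'=-(1+q')\eta_n^2$ gives the classical identity $\eta_n'(0)^2=1+(q',\eta_n^2)$. By \eqref{var}, this is \eqref{rel}. It extends analytically to a ball of radius $c/\alpha_n$ in $\fA_r^\C$, on which $d_q\zeta_n[q']=O(1)$ by Cauchy's inequality. So $\kappa_n=O(1/k)$ on that ball, and Cauchy's inequality applies once more.
\end{proof}

\section{The error terms}\label{sec:err}

In this section $z=\mu_n$ and $t=\mu_n-x$. We denote by $\|\zeta_n^{(2)}\|$ and $\|\kappa_n^{(2)}\|$ the norms of these quadratic forms on $\cX$.

\begin{lemma}\label{upper}
$\|\zeta_n^{(2)}\|\ls k\rho_n^\lambda$ and $\|\kappa_n^{(2)}\|\ls\rho_n^\kappa$.
\end{lemma}
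\begin{proof}
Let $\|q\|_\cX\le1$. For $\cX=\cA_r$ the first bound is \eqref{taylor}. By \eqref{airy}, $|DA^2|+|D^2A^2|\ls g/k$ and, for $y<x$,
\[
\bigl|D[(AB)(y)A^2(x)]\bigr|\ls k^{-1}g(y)\br{x-\mu_n}^{-1/2}+k^{-1}\br{y-\mu_n}^{-1/2}g(x).
\]
Lemma~\ref{omega} gives $DU_1,D^2U_1=O(\beta_n)$ and $DU_2=O(\alpha_n\beta_n)$, whence the second bound.

For $\cX=\fA_r$ the second bound is in Lemma~\ref{rellich}. That lemma also gives $DU_1=O(\alpha_n/k)$, so $\zeta_n^{(2)}=U_2+O(\alpha_n^2/k)$. By \eqref{phase}, $2AB=\partial_t(A^2/p)+2p'p^{-2}A^2$. Since $A(\mu_n,0)=0$, integration by parts yields
\begin{multline}\label{parts}
U_2=\frac{A^2qu_1}{p}\Big|_{x=\mu_n}-2\int_{\mu_n}^\infty ABqu_1\,dx\\
-\int_0^{\mu_n}\frac{A^2}{p}\Bigl(q'+\frac{2p'}{p}q\Bigr)u_1\,dx+\int_0^{\mu_n}\frac{A^4}{p}q^2dx .
\end{multline}
For $x\ge\mu_n/2$ we have $|u_1|\ls k^{-r}g^2\log^{1/2}(2+|t|)$. Also $A^2/p\ls\br t^{-1}$ for $t\ge0$. By the Cauchy--Schwarz inequality and \eqref{star}, the region $x\ge\mu_n/2$ contributes $O(k^{-2r})$. In the rest $p\asymp k$, and the contribution is $O(\alpha_n^2/k+k^{-3})$. Finally, $\alpha_n^2/k\ls k^{-3}+k^{-2r}$.
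\end{proof}

\begin{lemma}\label{lower}
$\|\zeta_n^{(2)}\|\gtrsim k\rho_n^\lambda$ and $\|\kappa_n^{(2)}\|\gtrsim\rho_n^\kappa$.
\end{lemma}
\begin{proof}
Put $F_j(v)=(v,D^jA^2)$ and $G_j(v)=(v,D^j(DA^2-2AB))$. Suppose the support of $v$ lies to the left of that of $w$. By \eqref{second}, the mixed terms of $\zeta_n^{(2)}(v+w)$ and $\kappa_n^{(2)}(v+w)$ are, respectively,
\begin{align*}
Z&=G_0(v)F_0(w)+F_0(v)F_1(w),\\
Y&=G_1(v)F_0(w)+G_0(v)F_1(w)+F_0(v)F_2(w),
\end{align*}
up to a negligible $O(k^{-3}\alpha_n^2\|v\|_\cX\|w\|_\cX)$. By polarization it suffices to bound $|Z|$ and $|Y|$, divided by $\|v\|_\cX\|w\|_\cX$, from below. For $t\ge1$ the kernels of $F_0,F_1,F_2,G_0,G_1$ are, up to $O(k^{-1}t^{-3/2})$,
\[
\frac{\sin^2\phi}{p},\quad \frac{\sin2\phi}{p_n},\quad \frac{2p\cos2\phi}{p_n^2},\quad
\Bigl(\frac1{p_n}-\frac1p\Bigr)\sin2\phi,\quad \frac{2(p-p_n)}{p_n^2}\cos2\phi .
\]
The means of $\sin^2\phi$, $\sin^22\phi$ and $\cos^22\phi$ over unit intervals of $t\ge0$ are bounded below. Let $L=8$ or $L=k^{1/2}$, and let $\Lambda=\log L$. Choose $0\le\chi\le1$, supported in $[1,L]$ and equal to $1$ on $[2,L/2]$, with $|\chi'|\ls1$.

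(a) Take $v=\chi(x)/x$, and $w=\chi(x/L)x^{-1}\sin2\phi$ or $w=\chi(x/L)x^{-1}\cos2\phi$. Then $G_j(v)=O(Lk^{-3})$, $F_0(v)\asymp\Lambda/k$ and $F_j(w)=O(\Lambda/k)$. With the sine, $F_1(w)\asymp\Lambda/k$ and so $Z\asymp\Lambda^2k^{-2}$. With the cosine, $F_2(w)\asymp\Lambda/k$ and so $Y\asymp\Lambda^2k^{-2}$. For $L=8$, both forms therefore have norm $\gtrsim k^{-2}$ on $\cA_r$ and $\gtrsim k^{-3}$ on $\fA_r$. For $L=k^{1/2}$ we have $\|v\|_{\cA_1}\|w\|_{\cA_1}\ls\Lambda$, which gives $k^{-2}\log k$ on $\cA_1$.

In the other cases $w=\chi(t)t^{-1/2}$. Then $\|w\|_{\fA_r}\ls k^r\Lambda^{1/2}$, $F_0(w)\asymp\Lambda$ and $F_1(w),F_2(w)=O(L^{1/2}/k)$.

(b) Take $v=\chi(t/L)t^{-1/2}\sin2\phi$. Then $-G_0(v)\asymp\Lambda$ and $F_0(v)=O(\Lambda)$, so $|Z|\asymp\Lambda^2$. For $L=k^{1/2}$, $\|v\|_{\cA_r}\ls k^r\Lambda^{1/2}$, hence $\|\zeta_n^{(2)}\|\gtrsim k^{-2r}\log k$ on $\cA_r$. For $L=8$, $\|v\|_{\fA_r}\ls k^r$, hence $\|\zeta_n^{(2)}\|\gtrsim k^{-2r}$ on $\fA_r$.

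(c) Take $L=k^{1/2}$ and $v=\chi(t/L)t^{-1}\cos2\phi$. Then $\|v\|_{\fA_r}\ls k^r\Lambda^{1/2}$, $-G_1(v)\asymp\Lambda/k$ and $G_0(v),F_0(v)=O(L^{-1/2})$. So $|Y|\asymp\Lambda^2/k$, and $\|\kappa_n^{(2)}\|\gtrsim k^{-1-2r}\log k$ on $\fA_r$.

(d) Take $L=k^{1/2}$ and $v=k^{-1}1_{[\mu_n/3,\mu_n/2]}(x)\cos2\phi$. Then $\|v\|_{\cA_r}\ls k^r$, $-G_1(v)\asymp1$ and $G_0(v),F_0(v)=O(1)$. So $|Y|\asymp\Lambda$, and $\|\kappa_n^{(2)}\|\gtrsim k^{-2r}\log^{1/2}k$ on $\cA_r$.

These bounds cover every entry of the table.
\end{proof}

\begin{theorem}\label{optimal}
Let $(R_n,\rho_n)$ be $(R_n^\lambda,\rho_n^\lambda)$ or $(R_n^\kappa,\rho_n^\kappa)$. For every $b>0$,
\[
\sup_{\|q\|_\cX\le b}|R_n(q)|\asymp\rho_n\qquad(n\to\infty).
\]
For every positive sequence $\varepsilon_n\to0$ there is $q\in\cX$ such that $R_n(q)/(\varepsilon_n\rho_n)$ is unbounded.
\end{theorem}
\begin{proof}
Replacing $p_n$ by $k$ in the linear terms costs $O(k^{-6})$. By Lemmas~\ref{series} and \ref{rellich}, the terms of degree at least $m$ contribute $O(\alpha_n^m/k)$ to $\lambda_n$. They contribute $O(\alpha_n^m)$ to $\kappa_n$, and $O(\alpha_n^m/k)$ if $\cX=\fA_r$. By \eqref{rates}, these contributions are $O(\rho_n)$ for $m=3$, and $O(n^{-\delta}\rho_n)$ with some $\delta>0$ for $m=4$. The upper bound now follows from Lemma~\ref{upper}. If $Q_n$ is the quadratic part of $R_n$, then
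\[
R_n(q)+R_n(-q)=2Q_n(q)+O(n^{-\delta}\rho_n),
\]
so Lemma~\ref{lower} gives the lower bound.

For the last claim we may assume $\varepsilon_n\ge n^{-\delta}$. If it failed, $Q_n(q)/(\varepsilon_n\rho_n)$ would be bounded for every $q$. Polarization and the uniform boundedness principle would give $\|Q_n\|=O(\varepsilon_n\rho_n)$, contrary to Lemma~\ref{lower}.
\end{proof}

\begin{remark}
In case (b) with $L=8$, the quantities $\omega_n(v)$, $\omega_n(w)$ and the $H^1$ norms of $v$, $w$ are bounded. Taking small multiples of $\pm v\pm w$ and using \eqref{taylor}, we see that for $r=0$ the supremum of $|R_n^\lambda|$ over a ball is $\gtrsim\mu_{n+1}-\mu_n$. So $r>0$ is the whole range in which the error is uniformly small compared with the gaps.
\end{remark}

\section{The linearized problem}\label{sec:lin}

From now on $\cX$ is one of the spaces in Theorem~B. Since $r<2$, the function $\br x^{-3/2}$ lies in $\cA_r$.

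\begin{lemma}\label{logder}
Let $q\in\cX$. Let $y_-\in L^2$ and $y_+\notin L^2$ be nontrivial real solutions of \eqref{ode}, for possibly different real values of $z$, and let $h_\pm=y_\pm'/y_\pm$. Then $h_\pm=\pm x^{1/2}+O(x^{-\varrho/2})$ as $x\to\infty$, and $(1/(h_+-h_-))'$ agrees with an element of $\cX$ for large $x$. If $\cX=\fA_r$, then also $h_\pm'=O(1)$.
\end{lemma}
\begin{proof}
We know that $h_-\sim-x^{1/2}$, and reduction of order gives $h_+\sim x^{1/2}$. Suppose $f'+bf=F$ for large $x$, where $b$ is real and continuous, $|b|\ge x^{1/2}$, and $f$ grows at most polynomially. Integrating forward if $b>0$, and from infinity if $b<0$, gives
\[
|f(x)|\ls e^{-x}+\int e^{-x^{1/2}|x-y|/2}|F(y)|\,dy .
\]
Let $h=h_\pm$, $h_0=\pm(x-z)^{1/2}$ and $f=h-h_0$. Then $f'+(h+h_0)f=q-h_0'$, so $|f|\ls q_*+x^{-1}$. With \eqref{star} this proves the first claim. Since $h'=q-(h+h_0)f$, the function $h'/x$ is in $\cA_r$ near infinity, and $h'=O(1)$ if $\cX=\fA_r$.

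In the latter case, $\xi=2hh'-1=q'-h''$ solves $\xi'+2h\xi=2hq'+2h'^2$. Thus $|\xi|\ls x^{1/2}(q')_*+x^{-1/2}$, and $h''/x$ is in $\cA_r$ near infinity as well. It remains to note that $h_+-h_-\sim2x^{1/2}$.
\end{proof}

If $y_1,y_2$ solve \eqref{ode} and $s=s(q,w,\cdot)$, then differentiation verifies the standard identity
\begin{equation}\label{wron}
2y_1y_2(s^2)'=\partial_x\Bigl[y_1y_2s^2+\frac{W(y_1,s)W(y_2,s)}{z-w}\Bigr].
\end{equation}
At $x=0$ the bracket equals $y_1(0)y_2(0)/(z-w)$.

\begin{lemma}\label{dual}
Let $q\in\cX$ and $a,b\in\R$. Put $v=-2e^{\kappa_n}(a\,\partial_zs^2+b\,s^2)'$, evaluated at $z=\lambda_n(q)$. Then $v\in\cX$, $d_q\lambda_j[v]=a\delta_{jn}$ and $d_q\kappa_j[v]=b\delta_{jn}$.
\end{lemma}
\begin{proof}
The eigenfunction $s$ decays faster than any exponential, and $W(s,\dot s)=-e^{-\kappa_n}+\int_x^\infty s^2$. Integrating $(\dot s/s)'=W(s,\dot s)/s^2$ for large $x$ gives $\dot s=y_++sP$. Here $y_+$ is a solution with $W(s,y_+)=-e^{-\kappa_n}$, and $P'=s^{-2}\int_x^\infty s^2$ is bounded. Hence
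\begin{equation}\label{ssdot}
s\dot s=-\frac{e^{-\kappa_n}}{h_+-h_-}+s^2P,
\end{equation}
and $v\in\cX$ by Lemma~\ref{logder}.

Integrate \eqref{wron} and its $w$-derivative at $w=\lambda_n$, with $y_1=y_2=\psi/\psi(0)$. The terms at infinity vanish, so \eqref{var} gives
\[
d_qm(z)[v]=e^{\kappa_n}\Bigl(\frac{b}{\lambda_n-z}-\frac{a}{(\lambda_n-z)^2}\Bigr).
\]
Compare this with the variation of the principal part of $m$ at each $\lambda_j$.
\end{proof}

Let $\cL v=\{(v,e_n),-(v,e_n')\}_{n\ge1}$. For $q=0$, the lemma says that $\cL$ sends $-2d_n'$ and $-2e_n'$ to the corresponding unit sequences.

\begin{lemma}\label{inj}
$\cL$ is injective on $L^2(\R_+)$.
\end{lemma}
\begin{proof}
If $\cL v=0$, then $(v,A^2(z,\cdot))$ vanishes to second order at every $\mu_n$. So $(v,y^2)$ is entire, where $y=A/A(z,0)$. We have $y=\chi-(H_0-z)^{-1}(-\chi''+(x-z)\chi)$, where $\chi$ is smooth and compactly supported with $\chi(0)=1$. Hence $\|y\|_4\ls\|y\|_{H^1}$ is polynomially bounded on the circles $|z|=(\mu_n+\mu_{n+1})/2$, and $(v,y^2)$ is a polynomial. For $z<0$, comparison gives $0<y\le e^{-|z|^{1/2}x}$, so this polynomial is zero. Therefore, for all $\sigma>0$,
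\[
0=\int_\R e^{-\sigma z}(v,A^2(z,\cdot))\,dz=\pi\int_\R e^{\sigma t}\ai^2(t)\,dt\int_0^\infty e^{-\sigma x}v(x)\,dx ,
\]
and $v=0$.
\end{proof}

The next identities determine the norms used in Section~\ref{sec:aux}. The related matrix $(e_n,e_m)$ is known as a covariance in random matrix theory \cite{CLS}.

\begin{lemma}\label{gram}
For a finitely supported sequence $c$, let $[c]^2=\sum_{n<m}|c_n-c_m|^2/(\mu_n-\mu_m)^2$. Then
\[
\Bigl\|\sum c_ne_n'\Bigr\|_2^2=\frac12\sum|c_n|^2,\qquad
\Bigl\|x^{1/2}\sum c_ne_n'\Bigr\|_2^2=\frac34[c]^2,\qquad
\Bigl\|\sum c_nd_n'\Bigr\|_2^2=[c]^2 .
\]
\end{lemma}
\begin{proof}
Let $A_0=A(z,0)$ and $B_0=B(z,0)$, with $z$ real. Integrating \eqref{wron} and its $w$-derivative at $w=\mu_m$, we get
\begin{gather*}
2(A^2,e_m')=-\frac{A_0^2}{z-\mu_m},\qquad 2(A^2,d_m')=-\frac{A_0^2}{(z-\mu_m)^2},\\
2(AB,d_m')=\frac1{z-\mu_m}-\frac{A_0B_0}{(z-\mu_m)^2}.
\end{gather*}
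The only contribution from infinity occurs in the last formula. It comes from $W(A,\dot s)W(B,s)\sim-4x\,AB\,s\dot s\to1$; see \eqref{ssdot}.

For $q=0$, the function $\dot s+s'$ is the solution with Cauchy data $(1,0)$. By \eqref{phase}, this gives $d_n=-2A(B+\tau_nA)-e_n'$ at $z=\mu_n$. Therefore, at $z=\mu_n$,
\[
\partial_x^je_n=p_n^{-1}(-\partial_z)^jA^2,\qquad d_n'=2\partial_z[A(B+\tau_nA)]-p_n^{-1}\partial_z^2A^2 .
\]
With $\delta=z-\mu_n$, the Airy equation gives
\begin{equation}\label{local}
A_0^2/p_n=\delta^2-\tfrac13\mu_n\delta^4+O(\delta^5),\qquad
A_0(B_0+\tau_nA_0)=\delta-\tfrac23\mu_n\delta^3+O(\delta^4).
\end{equation}
Differentiating the three formulas above at $z=\mu_n$, we find
\[
(e_n,e_m')=0,\quad (e_n',e_m')=\tfrac12\delta_{nm},\quad (e_n''',e_n')=-\mu_n,\quad (d_n',d_n')=\tfrac13\mu_n,
\]
and, for $n\ne m$,
\[
(e_n''',e_m')=-\frac3{(\mu_n-\mu_m)^2},\qquad (d_n',d_m')=-\frac1{(\mu_n-\mu_m)^2}.
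\]
The Airy equation also implies
\begin{equation}\label{third}
e_n'''=4(x-\mu_n)e_n'+2e_n,\qquad d_n'''=4(x-\mu_n)d_n'+2d_n-4e_n' .
\end{equation}
The first of these yields $(xe_n',e_m')=\frac34(d_n',d_m')$ for all $n,m$. Finally, $A_0$ has order $3/2$, so $-\partial_z^2\log A_0=\sum_m(z-\mu_m)^{-2}$. By \eqref{local}, $\sum_{m\ne n}(\mu_n-\mu_m)^{-2}=\mu_n/3$. Thus $(d_n',d_m')$ is the matrix of the form $[c]^2$.
\end{proof}

\section{Estimates on dyadic blocks}\label{sec:aux}

Let $N$ be a large power of $2$, $K=N^{1/3}$ and $X=2\mu_{2N}\asymp K^2$. The symbol $\la$ means $\ls$ up to a power of $\log K$, uniformly in $N$. Sequences in this section are indexed by $N\le n<2N$. We write $|c|_2$ for the Euclidean norm and $\Delta c$ for the sequence of consecutive differences, and we put
\[
\|c\|_N=\max|c_n|+\Bigl(\sum_{n<m}\frac{|c_n-c_m|^2}{(n-m)^2}\Bigr)^{1/2}.
\]
For termwise products, $\|c\tilde c\|_N\le\|c\|_N\|\tilde c\|_N$ and $|c\tilde c|_2\le|c|_2\|\tilde c\|_N$. Since $\sum_n|c_{n+j}-c_n|^2\le\min\{4|c|_2^2,j^2|\Delta c|_2^2\}$, we have
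\begin{equation}\label{interp}
\|c\|_N\ls\max|c_n|+(|c|_2|\Delta c|_2)^{1/2}\ls|c|_2\le K^{3/2}\max|c_n| .
\end{equation}
A bounded sequence with differences $O(1/N)$ has $\|c\|_N\ls1$. This applies to $K/p_n$, to $\mu_n/K^2$, to $K^3\tau_n$ and to each Taylor coefficient of $T=\tan\phi(\mu_n+\zeta/p_n)$.

\subsection{From sequences to functions}

\begin{lemma}\label{synth}
Let $f=\sum(\ell_nd_n'+c_ne_n')$ and $\cE=K^r(\|K\ell\|_N+\|c\|_N)+|c|_2$. Then $\|f\|_2\la\|K\ell\|_N+|c|_2$, and
\[
\|f\|_{\cA_r}\la
\begin{cases}
\cE,&1\le r<2,\\
\cE+|c|_2^{1-r}(K\|c\|_N)^r,&0<r<1.
\end{cases}
\]
If $1<r<2$, then also $\|f'\|_{\cA_r}\la K\cE$.
\end{lemma}
\begin{proof}
For $n$ in the block, $|\mu_n-\mu_m|\gtrsim|n-m|/K$ if $m\le4N$, and $|\mu_n-\mu_m|\gtrsim m^{2/3}$ otherwise. So a sequence extended by zero satisfies $[c]\la K\|c\|_N$, and Lemma~\ref{gram} gives the $L^2$ bound.

The same lemma gives the $\cA_r$ bounds on $[0,X]$. For the $d_n'$ use $\br x^r\ls K^{2r}$. For the $e_n'$ use $\br x^r\ls1+K^{2r-2}x$ if $r\ge1$, and H\"older's inequality if $r<1$. For $x\ge X$, the Airy expansions give $|d_n'|+|d_n''|\ls x^{-3/2}$ and $|e_n'|+|e_n''|\ls e^{-x}$. Since $K^{r-2}\sum|\ell_n|\le K^r\|K\ell\|_N$, this region contributes $O(\cE)$ to the norms of $f$ and $f'$.

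Let $r>1$. By \eqref{third},
\[
f''=4xf-4\sum\mu_n(\ell_nd_n'+c_ne_n')-4\sum\ell_ne_n'-2\int_x^\infty f .
\]
We have $|\int_x^\infty f|\ls\br x^{(1-r)/2}\|f\|_{\cA_r}$, and the bound already proved applies to both sums. Hence the $\cA_r$ norm of $f''$ on $[0,X]$ is $\la K^2\cE$. Now use $\|f'\|_2\ls K\|f\|_2+K^{-1}\|f''\|_2$ on intervals of length $\asymp1/K$.
\end{proof}

\subsection{From functions to sequences}

Call a function $G$ on $[0,X]$ \emph{admissible} if it is a sum of finitely many terms $b(t)e^{2il\phi(t)}$, with fixed $l\in\mathbb Z$ and $|b^{(j)}(t)|\ls\br t^{-1/2-j}$ for $j\le2$. Call it \emph{small} if these bounds hold with an extra factor $K^{-1}\br t^{1/2}$ when $l\ne0$, and $K^{-1}\br t^{-1}$ when $l=0$. By \eqref{phase}, applying $(K^{-1}\partial_t)^j$ to $A^2$, $AB$ or $B^2$ gives an admissible function, which is small if $j\ge1$.

\begin{lemma}\label{linear}
Let $G$ be admissible, let $v$ be supported in $[0,X]$, and let $c_n=\int_0^{\mu_n}v(x)G(\mu_n-x)dx$. Then $\|c\|_N\la K^{-1}\|v\|_{\cA_1}$. If $G$ is small, then $|c|_2\la\|v\|_2$.
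\end{lemma}
\begin{proof}
Lemma~\ref{omega} with $r=1$ bounds $\max|c_n|$. Split $G$ smoothly into dyadic pieces $\br t\asymp M$, and split $v$ sharply into dyadic pieces $\br x\asymp J$. There are $O(\log^2K)$ pairs, and only those with $\max\{J,M\}\asymp K^2$ contribute. By \eqref{interp}, for the first claim it suffices to show that each term satisfies
\begin{equation}\label{goal}
|c|_2|\Delta c|_2\la JK^{-2}\qquad\text{when }\|v\|_2=1 .
\end{equation}

Suppose $l=0$ or $M=O(1)$. The piece of $G$, extended by zero, has supremum and variation $O(M^{-1/2})$. The modulus of the kernel of $v\mapsto c$ has $x$-integral $O(M^{1/2}JK^{-2})$ and $n$-sum $O(KM^{1/2})$. For $v\mapsto\Delta c$ these quantities are $O(M^{-1/2}JK^{-3})$ and $O(M^{-1/2})$. Schur's test gives $|c|_2^2\ls MJ/K$ and $|\Delta c|_2^2\ls J/(MK^3)$, hence \eqref{goal}. If $G$ is small, $c$ gains a factor $(KM)^{-1}$, so $|c|_2\ls1$.

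Suppose $l\ne0$ and $M$ is large. Consider functions $f_n(x)=b_n(x)e^{2il\phi(\mu_n-x)}$, where $b_n$ is supported in $\mu_n-x\asymp M$ and has supremum and variation at most $\gamma$. For large $t$ we have $p'\asymp t^{-1/2}$ and $p''<0$. So the phase of $f_n\bar f_m$ has a monotone derivative of size $|n-m|/(KM^{1/2})$. Integration by parts, together with the trivial bound for $n=m$, gives
\[
|(f_n,\bar f_m)|\ls\gamma^2KM^{1/2}\br{n-m}^{-1}.
\]
By Schur's test for this Gram matrix, $\sum|(v,f_n)|^2\la\gamma^2KM^{1/2}$.

For $c$ we can take $\gamma\ls M^{-1/2}$. If $G$ is small we can take $\gamma\ls1/K$, which gives $|c|_2\la1$. For $\Delta c$ the amplitude is the restriction to $\br x\asymp J$ of
\[
b(\mu_{n+1}-x)e^{i\vartheta(x)}-b(\mu_n-x),\qquad \vartheta(x)=2l[\phi(\mu_{n+1}-x)-\phi(\mu_n-x)].
\]
On its support $|\vartheta|\ls M^{1/2}/K$ and $|\vartheta'|\ls K^{-1}M^{-1/2}$, so $\gamma\ls1/K$. If the support lies in $x\le\mu_N/2$, then $M\asymp K^2$ and we use instead $\vartheta(0)=2l\pi$ and $|\vartheta'|\ls K^{-2}$. In either case $\gamma\ls JK^{-3}$, and \eqref{goal} follows.
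\end{proof}

\begin{lemma}\label{multi}
Let $G_1,\dots,G_m$ be admissible, let $v_1,\dots,v_m$ be supported in $[0,X]$, and let
\[
c_n=\int_{0<x_1<\dots<x_m<\mu_n}\prod_{i=1}^mv_i(x_i)G_i(\mu_n-x_i)\,dx .
\]
Then $\|c\|_N\la\prod_i(K^{-1}\|v_i\|_{\cA_1})$. If $G_j$ is small, then $|c|_2$ obeys the same bound with the $j$-th factor replaced by $\|v_j\|_2$.
\end{lemma}
\begin{proof}
Normalize each factor in the bound to be $1$. Let $\nu$ be the sum of the probability measures $dx/X$ and $K^{-2}\br x|v_i|^2dx$ on $[0,X]$. For the second claim, use $|v_j|^2dx$ when $i=j$. Given an interval $I$, let $c^{ab}(I)$ be the ordered integral over $I$ of the factors $a,\dots,b$. Measure it by $|\cdot|_2$ if it contains the distinguished factor $j$, and by $\|\cdot\|_N$ otherwise.

We show that $\|c^{ab}(I)\|\la\nu(I)^{1/2}$, by induction on $b-a$. The case $a=b$ is Lemma~\ref{linear}. For $b>a$, split $I$ into a left part $I_-$ and a right part $I_+$ of equal measure. Then
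\[
c^{ab}(I)=c^{ab}(I_-)+c^{ab}(I_+)+\sum_{a\le i<b}c^{ai}(I_-)c^{i+1,b}(I_+),
\]
and the last sum has norm $\la\nu(I)$. Since $\int_I|v_i|\ls K^2\nu(I)$, there is also the crude bound $\|c^{ab}(I)\|\ls K^C\nu(I)^2$. After $h$ rounds of bisection we get $\|c^{ab}(I)\|\la(h+K^C2^{-h})\nu(I)$. Take $h\asymp\log K$ and recall that $\nu(I)\le m+1$.
\end{proof}

Let $\hat\zeta_n=\zeta_n-\zeta_n^{(1)}$ and $\hat\kappa_n=\kappa_n-\kappa_n^{(1)}$.

\begin{proposition}\label{block}
Uniformly on bounded subsets of $\cA_r^\C$,
\[
\|\hat\zeta\|_N+\|\hat\kappa\|_N\la K^{-2\varrho},\qquad|\hat\kappa|_2\la K^{-\varrho}.
\]
If $r>1$, then, uniformly on bounded subsets of $\fA_r^\C$,
\[
\|\hat\zeta\|_N+\|\hat\kappa\|_N\la K^{-3}+K^{-2r},\qquad|\hat\kappa|_2\ls K^{-3/2}.
\]
\end{proposition}
\begin{proof}
We first prove that, for fixed $m$ and $j$,
\begin{equation}\label{Ubound}
\|D^jU_m\|_N\la K^{-m\varrho}\quad(j\ge0),\qquad |D^jU_m|_2\la K^{-(m-1)\varrho}\quad(j\ge1).
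\end{equation}
A product of ordered integrals is a sum of ordered integrals. So, by \eqref{um} and induction, $u_m(z,0)$ is a linear combination of integrals of $\prod q(x_i)\Gamma_i(x_i)$ over $0<x_1<\dots<x_m$. Here $\Gamma_i\in\{A^2,AB,B^2\}$, and every final segment $\Gamma_i,\dots,\Gamma_m$ contains more factors $A^2$ than $B^2$. Apply $D^j=(K/p_n)^j(K^{-1}\partial_z)^j$, and then split the domain according to the number of variables below $\mu_n$. Up to the factor $(K/p_n)^j$, each term is the product of an integral as in Lemma~\ref{multi} and a number $F(\mu_n)$, one of which may be absent. Here
\[
F(z)=\int_{z<y_1<\dots<y_a}H(y_1-z,\dots,y_a-z)\prod_{i=1}^aq(y_i)\,dy .
\]

By \eqref{airy}, the monotonicity of $g$ and the property of final segments, $H$ and $\nabla H$ are bounded by a polynomial in $y_a-z$ times $g(y_a)^2$. Hence they are $O(\prod e^{z-y_i})$, and
\[
|F|+|\dot F|\ls(|q|+q_*)q_*^{a-1}.
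\]
By \eqref{star}, the norm of $F$ in $H^1(\mu_N,\mu_{2N})$ is $O(K^{-ar})$. The values $c_n=F(\mu_n)$ of any $H^1$ function satisfy $|c|_2\ls K^{1/2}\|F\|_{H^1}$ and $|\Delta c|_2\ls K^{-1/2}\|F\|_{H^1}$. Therefore
\begin{equation}\label{sample}
\|c\|_N+K^{-1/2}|c|_2\ls\|F\|_{H^1}.
\end{equation}
Since $K^{-1}\|q1_{[0,X]}\|_{\cA_1}\ls K^{-\varrho}$, the first bound in \eqref{Ubound} follows. If $j\ge1$, then either one of the kernels below $\mu_n$ is small, or $F$ carries an extra factor $1/K$. This gives the second bound.

By \eqref{TU}, $\zeta_n^{(m)}$ and $\kappa_n^{(m)}$ are fixed polynomials in the $D^jU_i$ and the Taylor coefficients of $T$, homogeneous of degree $m$ in $q$. Every monomial of $\kappa_n^{(m)}$ has a factor with $j\ge1$. Thus
\begin{equation}\label{mbound}
\|\zeta^{(m)}\|_N+\|\kappa^{(m)}\|_N\la K^{-m\varrho},\qquad|\kappa^{(m)}|_2\la K^{-(m-1)\varrho}.
\end{equation}
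By \eqref{taylor} and \eqref{interp}, the terms with $m\ge5/\varrho$ have a sum that is $O(K^{-3})$ in both norms. This proves the first assertion.

Now let $q\in\fA_r^\C$ with $r>1$. Lemma~\ref{rellich} gives $\hat\kappa_n=O(K^{-3})$, hence the bound on $|\hat\kappa|_2$. By \eqref{mbound}, only the quadratic terms remain to be estimated in $\|\cdot\|_N$. We have $DU_1=p_n^{-1}\zeta_n^{(1)}(q')$, so $\|DU_1\|_N\la K^{-2}$. By \eqref{rel},
\[
\kappa_n^{(2)}=p_n^{-1}d_q\zeta_n^{(2)}[q']-\tfrac12(DU_1)^2 .
\]
So polarization of \eqref{mbound} gives $\|\kappa^{(2)}\|_N\la K^{-3}$, and \eqref{second} gives $\|\zeta^{(2)}-U_2\|_N\la K^{-3}$.

For $U_2$ we use \eqref{parts}. Its first two terms are $O(K^{-2r})$ by \eqref{sample}, applied also to $F=q$. In the other two, write $u_1(x)=\int_x^{\mu_n}qA^2+u_1(\mu_n)$, split the $x$-integral at $\mu_N/2$, and apply Lemma~\ref{multi} and \eqref{sample}. For $x<\mu_N/2$ we may cut the kernels off smoothly to $t\gtrsim K^2$. Then $KA^2/p$, $KA^2p'/p^2$ and $K^2A^4/p$ are admissible, and we get $\la K^{-3}$. For $x>\mu_N/2$ all functions are restricted to $[\mu_N/2,X]$. There $K^{-1}\|\cdot\|_{\cA_1}$ is $O(K^{-r})$ for $q$ and $q'$, and $O(K^{-2r})$ for $q^2$. This part is $\la K^{-2r}$.
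\end{proof}

\section{Characterization of the spectral data}\label{sec:char}

We need the following case of the Gelfand--Levitan construction \cite{GL}; see also \cite{GT}. Let $\lambda\in\R$ not be an eigenvalue of $H_q$, and let $\kappa\in\R$. Put $y_-=s(q,\lambda_n,\cdot)$, $y_+=s(q,\lambda,\cdot)$ and
\[
I_-=\int_x^\infty y_-^2,\qquad I_+=e^{-\kappa}+\int_0^xy_+^2,\qquad I_0=\int_0^xy_-y_+ .
\]
Then the spectral data of
\[
\tilde q=q-2\bigl(\log(I_-I_++I_0^2)\bigr)''
\]
are those of $q$, with the pair $(\lambda_n,\kappa_n)$ replaced by $(\lambda,\kappa)$.

\begin{lemma}\label{darboux}
If $q\in\cX$, then $\tilde q\in\cX$.
\end{lemma}
\begin{proof}
Since $I_-I_+>0$, we have $\tilde q-q\in H^1_{\rm loc}[0,\infty)$, and only large $x$ matters. There
\[
\tilde q-q=-4(\log|I_0|)''-2(\log(1+E))'',\qquad E=I_-I_+/I_0^2 .
\]
From $(\lambda_n-\lambda)I_0=W(y_-,y_+)=y_-y_+(h_+-h_-)$ we get $(\log|I_0|)'=(\lambda_n-\lambda)/(h_+-h_-)$. So Lemma~\ref{logder} takes care of the first term.

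The same lemma gives $(y_\pm^2/(2x^{1/2}))'=\pm y_\pm^2(1+O(x^{-(1+\varrho)/2}))$. Integrating, we find that $f_\pm=I_\pm'/I_\pm$ equals $\pm2x^{1/2}+O(x^{-\varrho/2})$. Hence $E=O(x^{-2})$ and $(\log E)'=O(1)$. The equations
\[
f_\pm'=f_\pm(2h_\pm-f_\pm),\qquad (h_+-h_-)'=\lambda_n-\lambda-h_+^2+h_-^2
\]
give $(\log E)''=O(x^{(1-\varrho)/2})$, so
\begin{equation}\label{Ebound}
(\log(1+E))''=O(x^{-(3+\varrho)/2}).
\end{equation}
If $\cX=\fA_r$, then $\varrho=1$ and $h_\pm',f_\pm'=O(1)$. Differentiating the two equations gives $(\log E)'''=O(x^{1/2})$, so $(\log(1+E))'''=O(x^{-3/2})$.
\end{proof}

\begin{theorem}\label{char}
Statements (i) and (ii) of Theorem~B hold.
\end{theorem}
\begin{proof}
For $N=1,2,4,\dots$ put
\[
f_N(q)=\sum_{N\le n<2N}\bigl(p_n^{-1}\hat\zeta_n(q)\,d_n'+\hat\kappa_n(q)\,e_n'\bigr),\qquad
\Psi(q)=q-2\sum_Nf_N(q).
\]
For large $N$, Lemma~\ref{synth} and Proposition~\ref{block} give, on bounded subsets of $\cX^\C$,
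\[
\|f_N\|_\cX\la
\begin{cases}
K^{-r^2},&\cX=\cA_r,\ 0<r<1,\\
K^{r-2},&\cX=\cA_r,\ 1\le r<2,\\
K^{r-2}+K^{1-r}+K^{-1/2},&\cX=\fA_r,\ 1<r<2 .
\end{cases}
\]
All exponents are negative. So the series converges uniformly on a complex neighborhood of each $q\in\cX$, and $\Psi:\cX\to\cX$ is real analytic. By Lemma~\ref{dual} at $q=0$,
\begin{equation}\label{LPsi}
\cL\Psi(q)=\{\lambda_n(q)-\mu_n,\ \kappa_n(q)\}_{n\ge1}.
\end{equation}
Lemma~\ref{inj} shows that \eqref{LPsi} determines $\Psi(q)$. The Borg--Marchenko theorem shows that $\Psi$ is injective.

Let $\mathcal F$ be the linear span of all $d_n'$ and $e_n'$. By Cauchy's inequality, $\mathcal C=d_q\Psi-I$ is a norm limit of finite rank operators with ranges in $\mathcal F$. So $d_q\Psi$ has closed range and index zero. By \eqref{LPsi} and Lemmas~\ref{dual} and \ref{inj}, its range contains $\mathcal F$. It therefore contains $\mathcal Cw$, and hence $w$, for every $w\in\cX$. Thus $d_q\Psi$ is invertible, and $\Psi$ is a real analytic isomorphism onto an open set.

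Suppose $v\in\cX$ and $\mu_n+(v,e_n)$ is strictly increasing. The functions $v-2\sum_{N\le N_0}f_N(v)$ converge to $\Psi(v)$ as $N_0\to\infty$. Since the image of $\Psi$ is open, one of them equals $\Psi(q_1)$ for some $q_1\in\cX$. The data of $q_1$ are those prescribed by $\cL v$ for all $n\ge2N_0$. Using Lemma~\ref{darboux}, move the other eigenvalues one at a time to distinct points outside both spectra. Then move them to the prescribed points, with the prescribed norming constants. The resulting $q\in\cX$ satisfies $\cL\Psi(q)=\cL v$, so $\Psi(q)=v$. This proves (i).

For (ii), we claim that every $v\in\cA_r$ has the $L^2$-convergent expansion
\[
v=-2\sum_n\bigl[(v,e_n)d_n'-(v,e_n')e_n'\bigr].
\]
The part with $e_n'$ converges because the $\sqrt2e_n'$ are orthonormal. For the other part, note that the indicator of an interval of indices has $\|\cdot\|_N\la1$. By Lemma~\ref{synth} and \eqref{Ubound}, the sum over any initial part of a block then has $L^2$ norm $\la K^{-\varrho}$. So the series converges, and its sum is $v$ by Lemmas~\ref{dual} and \ref{inj}. Taking $v=\Psi(q)$ proves necessity. Conversely, if the series in (ii) converges in $L^2$ to $v\in\cX$, then $\cL v=\{\lambda_n-\mu_n,\kappa_n\}$, and (i) applies.
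\end{proof}

\begin{remark}\label{rtwo}
In the construction of $\tilde q$, take $q=0$, $n=1$, $\kappa=0$ and $\lambda<\mu_1$. Then $h_\pm'\sim\pm\frac12x^{-1/2}$, and \eqref{Ebound} holds with $\varrho=1$. Hence $\tilde q(x)\sim(\mu_1-\lambda)x^{-3/2}$, so $\tilde q\notin\cA_2$. By uniqueness, these data belong to no element of $\cA_r$ with $r\ge2$, although they differ from the data of $H_0$ in one term only.
\end{remark}

\end{document}
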